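# Flat Bands Are Necessary and Sufficient for Pair-Free Quantum Scars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flat band quantum scars are usually assembled from compact localized states. We show that localization is not needed. Consider spinless fermions with a $D$-fold degenerate level and a density interaction on $m$ bonds. At every particle number up to $D^2/(8m)-2$ there are exact eigenstates in which no bond ever carries two particles, and the constant $1/8$ is optimal. These states are exponentially numerous, and they provably violate eigenstate thermalization when the flat band lies between other bands. They occur in flat Chern bands, which have no compact localized states. We also prove a converse. In a periodic finite-range model with an interaction on every hopping bond, pair-free eigenstates of positive density exist if and only if there is a flat band.

*Introduction.—* The eigenstate thermalization hypothesis (ETH) predicts that an eigenstate looks locally like the Gibbs state with the same energy and particle densities [1]. Quantum scars (QSs) are rare exceptions inside the many-body spectrum [2,3].

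Kuno, Mizoguchi and Hatsugai obtained a QS by filling a flat band [4]. They assumed that the band is spanned by orthonormal compact localized states (CLSs), whose supports are farther apart than the interaction range. The interaction then annihilates the filled state. They supported its atypical character numerically and later treated partial fillings [5]. Related constructions use CLSs on a random comb [6] and localized magnons [7]; see Ref. [8] for a recent review. Interaction-free ground states on planar line graphs are likewise built from localized loops [9]. In Chern bands, exact zero modes are known for ideal or specially designed models [10].

These works leave two questions. Does every flat band produce such eigenstates? Can anything else produce them? In this Letter we answer the first with yes, and the second with no for a broad class of periodic models. All arguments are analytic.

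*General construction.—* On a lattice of $N_{\rm t}$ sites, consider

$$
H=H_0+H_{\rm int},\qquad H_0=\sum_{ij}h_{ij}f_i^\dagger f_j,\qquad H_{\rm int}=\sum_{b=(i,j)}V_{ij}\,n_in_j . \tag{1}
$$

The last sum runs over a set of $m$ bonds. With $A_b=f_jf_i$ we have $n_in_j=A_b^\dagger A_b$. We call a state $\psi$ **pair-free** if $A_b\psi=0$ on every bond. The QS of Ref. [4] is pair-free.

Let $F$ be any $D$-dimensional space of single-particle states, and let $\mathcal F$ be its Fock space. Every $f_i$ maps $\mathcal F$ into itself. Denote by $S_N$ the space of pair-free $N$-particle states in $\mathcal F$. If $F$ is a flat band of energy $\varepsilon$, then

$$
H\psi=N\varepsilon\,\psi\qquad(\psi\in S_N)
$$

for all $V_{ij}$. The task is to show that $S_N\neq0$ at positive density.

**Theorem 1.** *Let $4m>D$ and $N_*=\lfloor D^2/(8m)\rfloor-2$.*

*(a) For $0\le N\le N_*$, $\ \dim S_N\ge\binom{N_*}{N}$.*

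*(b) For $0<q<1$, $\ \sum_N \dim S_N\,q^N(1-q)^{D-N}\ge(1-q^2)^m$.*

*(c) For every $\kappa>1/8$ there is a periodic finite-range flat band model with $S_N=0$ for all $N>\kappa D^2/m$.*

Parts (a) and (b) assume no localization, orthogonality or periodicity. If $D=\nu N_{\rm t}$ and each site lies on $z$ bonds, they give eigenstates up to the density $\nu^2/(4z)$.

To prove them, give each space $K=\bigoplus_NK_N$, graded by particle number, the weight

$$
w(K)=\sum_N\dim K_N\;q^N(1-q)^{D-N}.
$$

Then $w(\mathcal F)=1$ and $w(K/K')=w(K)-w(K')$.

**Lemma.** *Let $b=(i,j)$, and let $M=K/K'$, where $K'\subset K\subset\mathcal F$ are graded and invariant under $f_i$ and $f_j$. The kernel of $A_b$ on $M$ has weight at least $(1-q^2)\,w(M)$.*

*Proof.* Let $U$ be a graded complement of the kernel. Suppose that

$$
u_0+f_iu_1+f_ju_2+A_bu_3=0,\qquad u_0,\dots,u_3\in U.
$$

Applying $A_b$ gives $u_0=0$. Applying $f_j$ or $f_i$ then gives $u_1=u_2=0$, and finally $u_3=0$. Hence $U$, $f_iU$, $f_jU$ and $A_bU$ are independent copies of $U$. Removing one particle multiplies the weight by $(1-q)/q$, so

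$$
w(M)\ge\Big(1+\frac{1-q}{q}\Big)^2w(U)=\frac{w(U)}{q^2}.\qquad\square
$$

*Proof of (a) and (b).* Number the bonds from $1$ to $m$. Let $K^r_s\subset\mathcal F$ consist of the states annihilated by every product of $s$ operators taken from $A_1,\dots,A_r$. Set $K_0^r=0$, and $K_s^0=\mathcal F$ for $s\geq1$. The $A_b$ commute with all $f_i$, so these spaces are graded and invariant under all $f_i$. They increase with $s$. Since $A_{r+1}^2=0$,

$$
K_s^{r+1}=\{\psi\in K_s^r:\ A_{r+1}\psi\in K_{s-1}^r\}.
$$

The Lemma, applied to $K_s^r/K_{s-1}^r$, gives

$$
w(K_s^{r+1})\ge(1-q^2)\,w(K_s^r)+q^2\,w(K_{s-1}^r).
$$

This is the recursion of a binomial distribution function. By induction on $r$,

$$
w(K_s^m)\ge\Pr(Y<s),\qquad Y\sim{\rm Bin}(m,q^2). \tag{2}
$$

The case $s=1$ is (b).

Now take $q=D/(4m)$ and $s=\lceil mq^2\rceil+1$. Every median of ${\rm Bin}(n,p)$ lies between $\lfloor np\rfloor$ and $\lceil np\rceil$ [11]. Hence $w(K_s^m)\ge1/2$, while the states with fewer than $\lfloor Dq\rfloor$ particles have total weight below $1/2$. So $K_s^m$ contains a nonzero vector with a definite particle number of at least $\lfloor Dq\rfloor$.

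Apply operators $A_b$ to this vector for as long as a nonzero result is possible. The process stops after at most $s-1$ steps. It ends in a pair-free state $\psi\ne0$ with

$$
N'\ge\lfloor Dq\rfloor-2\lceil mq^2\rceil>\frac{D^2}{8m}-3
$$

particles. Thus $N'\ge N_*$.

Choose a set $\sigma$ of $N'$ sites on which $\psi$ has nonzero amplitude. The states

$$
\Big(\prod_{i\in T}f_i\Big)\psi,\qquad T\subset\sigma,\quad |T|=N'-N, \tag{3}
$$

lie in $S_N$. They are linearly independent, because $\prod_{i\in\sigma\setminus T}f_i$ annihilates all of them except the one labelled $T$. This proves (a). $\square$

Part (c) is proved in the Supplemental Material.

*Violation of ETH.—* The pair density itself distinguishes these eigenstates from thermal states.

**Theorem 2.** *Assume $\sum_j(|h_{ij}|+|V_{ij}|)\le J$ for every $i$. Suppose that $h$ has at least $D$ levels at $\varepsilon$, at least $D$ at or below $\varepsilon-\delta$, and at least $D$ at or above $\varepsilon+\delta$, where $\delta>0$ and $D<4m$. Let $1\le N\le N_*$ and $\rho=N/N_{\rm t}$. There is a Gibbs state $e^{-\beta H-\lambda\hat N}/Z$ with mean energy $N\varepsilon$ and mean particle number $N$. In this state*

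$$
\langle n_in_j\rangle\ge c(\rho,\delta,J)>0
$$

*on every bond, with $c$ independent of the system size.*

The states of $S_N$ have the same energy and particle number, but $\langle n_in_j\rangle=0$. They therefore violate ETH, for any signs and strengths of the $V_{ij}$.

The proof is in the Supplemental Material. It applies Theorem 1 to the levels below and above $\varepsilon$, which shows that $N\varepsilon$ lies at least $N\delta$ away from both edges of the $N$-particle spectrum.

*Necessity of a flat band.—* Consider now a periodic lattice in any dimension $d$, with periodic finite-range hopping. Let the bond set be periodic and of finite range, and let it contain every pair $i\ne j$ with $h_{ij}\neq0$. The $V_{ij}$ need only be uniformly bounded. We call a particle *dispersive* if it occupies the orthogonal complement of all flat bands.

**Theorem 3.** *Take any sequence of normalized eigenstates of $H$ on tori of side $L\to\infty$. If $N_{\rm t}^{-1}\sum_b\langle n_in_j\rangle\to0$, then the density of dispersive particles tends to zero.*

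The proof is in the Supplemental Material. It needs no assumption on the entanglement or the correlations of the eigenstates. Combining it with Theorem 1 gives the announced equivalence.

**Corollary.** *In this class, pair-free eigenstates with density bounded away from zero exist on arbitrarily large tori if and only if $h$ has a flat band.*

Some condition linking the bonds to the hopping is necessary. For example, a spin-polarized Fermi sea is pair-free for the on-site Hubbard interaction.

Theorem 3 also covers every state that, like the QS of Ref. [4], is an eigenstate for all choices of $V_{ij}$. Such a state $\psi$ is an eigenstate of $H_0$ and of each $n_in_j$. Suppose that $n_in_j\psi=\psi$ on some bond. Then site $i$ is filled, and each hopping neighbor $k$ has the definite occupation $n_k=n_kn_i$. Moreover,

$$
0=(1-n_i)H_0\psi=\sum_{k\ne i}h_{ki}f_k^\dagger f_i\psi .
$$

Empty neighbors would contribute nonzero orthogonal terms, so all neighbors are filled. If the hopping graph is connected, $\psi$ is therefore either completely filled or pair-free.

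*Example: Flat Chern band.—* Take the square-lattice Hofstadter Hamiltonian $h_{\rm H}$ with unit hopping and flux $1/3$ per plaquette. Its three bands are

$$
[-1-\sqrt3,\,-2],\qquad[1-\sqrt3,\,\sqrt3-1],\qquad[2,\,1+\sqrt3],
$$

and the middle one has Chern number $\pm2$ [12]. Let $P_0$ project onto the middle band and set

$$
h=(1-P_0)\,h_{\rm H}\,(1-P_0).
$$

This hopping decays exponentially, and the middle band is now flat at zero energy.

For nearest-neighbor interactions we have $D=N_{\rm t}/3$, $m=2N_{\rm t}$ and $\delta=2$. Theorems 1 and 2 give ETH-violating eigenstates at every density $0<\rho<1/144$. The same reasoning applies to any isolated band, whatever its quantum geometry.

This band contains no CLS, so the method of Ref. [4] cannot start. Its scars are also of a different kind. Fix a region $R$ made of unit cells. On all sufficiently large tori, every such scar has Schmidt rank at least $2^{\rho|R|}$ across some translate of $R$ (Supplemental Material). No tensor network of bounded bond dimension on this lattice represents them.

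*Extension beyond close packing.—* Theorem 1 gives new states even when CLSs exist. Let $G$ be a cubic graph with $n$ vertices and shortest cycle length $g$. Its line graph consists of corner-sharing triangles, like the kagome lattice. Put unit hopping and an interaction on all nearest-neighbor bonds.

The wave functions whose amplitudes sum to zero on each triangle form a flat band of energy $-2$ and dimension at least $n/2$. On its Fock space, $f_1+f_2+f_3=0$ for each triangle. The three constraints of a triangle therefore reduce to one, and we may take $m=n$. Theorem 1 yields pair-free eigenstates with up to $\lfloor n/32\rfloor-2$ particles.

Now view the support of a flat band orbital as a set of edges of $G$. It has no vertex of degree one, so it contains a cycle. Edge-disjoint cycles in a cubic graph are vertex-disjoint. Hence a product of orbitals with disjoint supports holds at most $n/g$ particles.

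For $g>32$ and large $n$, our eigenstates thus exist above the density of every such product, and the ratio of the two densities grows at least as $g/32$. Cubic graphs with arbitrarily large $g$ exist [13]. Their $\mathbb Z^d$-covers give periodic lattices with no shorter cycles.

*Multiple QS.—* For $N=N_*/2$, Theorem 1(a) gives $2^{N_*-O(\log N_*)}$ scars. For $\nu<1$ they remain exponentially rare, since

$$
\dim S_N\le\binom DN\le\nu^N\binom{N_{\rm t}}N .
$$

They also have large overlaps with simple states. Choose any orthonormal basis of the band, and fill each orbital independently with probability $q$. By Theorem 1(b), the resulting Slater determinant has mean weight at least $(1-q^2)^m$ in the scar space. The exponent per particle is about $mq/D$, which vanishes in the dilute limit.

*Conclusion.—* Degeneracy alone produces flat band QSs, up to a particle number $D^2/(8m)$ that is optimal as a universal bound. For periodic finite-range models that interact on every hopping bond, no other mechanism produces pair-free eigenstates of positive density. We have not shown that the remaining eigenstates obey ETH. The von Neumann entanglement entropy of the scars without CLSs also remains open.

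---

## Supplemental material

### Comparison with earlier methods

Like the states of the Shiraishi–Mori construction [3], our scars are annihilated by local projectors. The new issue is whether such states exist inside a prescribed band.

When the constraints involve orthogonal modes, Eq. (2) reduces to the Harris inequality and to a disjoint-occurrence bound of BK type [14]. Counting dimensions to satisfy noncommuting constraints is the idea behind the quantum Lovász local lemma for distinguishable qudits [15]. The value $D^2/(8m)$ is the large-$m/D$ threshold predicted for generic commuting quadratic equations by Fröberg's conjecture [16], which we do not use. Our proof of Theorem 1(c) adapts the inductive argument of He, Li, Sun and Zhang [17].

For Theorem 3, the closest earlier ideas are the relaxation of free fermions to quasi-free states under clustering assumptions [18], and a statistical argument against scars in weakly interacting Fermi systems [19]. The time averaging below is borrowed from Haag–Ruelle scattering theory. The operator-algebraic facts that we use are standard [20].

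### Optimality of the constant 1/8

Let $F=F_1\oplus\dots\oplus F_n$, where each "species" $F_a$ has dimension $x$. A linear form $u$ on $F$ defines an annihilator $f_u$ on $\mathcal F$. Impose $f_uf_v\psi=0$ for

1. all pairs of distinct coordinate forms of one species;
2. for each two species, $r$ generic pairs with $u$ a form on the first and $v$ a form on the second.

This is a model of type (1). Introduce one site for each form, embed $F$ in the site space through the values of the forms, and let $h$ project onto the orthogonal complement of $F$. A periodic array of copies multiplies $D$, $m$ and the maximal pair-free particle number by the same factor. It therefore suffices to study one copy.

By the first family, a pair-free $k$-particle state is a sum of tensors in products of $k$ distinct species. Each tensor must satisfy the second family separately. Define $x_1=x$ and, while $x_k>0$,

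$$
x_{k+1}=\max\{0,\ x-k\lfloor r/x_k\rfloor\}.
$$

**Claim.** *For $k$ species and generic forms, no nonzero tensor satisfies the second family together with $x_k$ generic linear constraints on one designated species.*

Having only the zero solution is a Zariski-open condition, so one example suffices. The case $k=1$ is clear.

For the inductive step, take species $0,1,\dots,k$, with $0$ designated. Choose the constraints among $1,\dots,k$ generically. For each $l\ge1$, choose a generic set $\Lambda_l$ of $x_k$ forms on $F_l$. The Claim for $k$ then holds with any of these $l$ designated.

Distribute the coordinate forms of $F_0$ among the species $l$, at most $\lfloor r/x_k\rfloor$ to each, so that $x_{k+1}$ remain. Use the remaining ones as the linear constraints. Between $0$ and $l$, impose all pairs $(e,v)$ with $e$ assigned to $l$ and $v\in\Lambda_l$. There are at most $r$ such pairs, and we pad them with zero forms.

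Contract a solution with a coordinate form $e$ of $F_0$. If $e$ is a linear constraint, the result is zero. If $e$ is assigned to $l$, the result is zero by the Claim for $k$. So the solution vanishes, which proves the Claim.

Fix $\eta,p>0$ and put

$$
N_1=\Big\lceil\frac{(1+\eta)^2}{4p}\Big\rceil,\qquad N_0=N_1+\Big\lceil\frac2\eta\Big\rceil,\qquad r=\lceil px^2\rceil,\qquad x\ge\frac{2N_0}{\eta}.
$$

If $N_1\le k\le N_0$ and $x_{k+1}>0$, then

$$
x_{k+1}\le x+k-\frac{kr}{x_k}\le x_k+x+k-2\sqrt{kr}\le x_k-\frac{\eta x}{2}.
$$

Hence $x_k=0$ for some $k\le N_0$. For generic forms, the Claim excludes every set of $k$ species at once, so $S_k=0$. By Eq. (3), $S_N=0$ for all $N\ge N_0$.

Finally, $D=nx$ and $m\le(nx^2+n^2r)/2$, so

$$
\frac{mN_0}{D^2}\le\frac{N_0}{2}\Big(\frac1n+\frac r{x^2}\Big).
$$

Let $n,x\to\infty$ and then $p\to0$. The right side tends to $(1+\eta)^2/8$. Since $\eta$ is arbitrary, Theorem 1(c) follows. $\square$

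### Pair density of the Gibbs state

We prove Theorem 2. Apply Theorem 1(a) to $D$ levels below $\varepsilon$ and to $D$ levels above it. This gives pair-free $N$-particle states $\Psi_\mp$ with

$$
\langle H\rangle_{\Psi_-}\le N(\varepsilon-\delta),\qquad\langle H\rangle_{\Psi_+}\ge N(\varepsilon+\delta).
$$

Together with the empty and the filled state, they place $(N\varepsilon,N)$ in the interior of the convex hull of the joint spectrum of $(H,\hat N)$. So finite parameters $\beta,\lambda$ with the required means exist.

Put $\mathcal K=\beta H+\lambda\hat N$. The entropy is at most $N_{\rm t}\ln2$, so the Gibbs variational principle gives

$$
N(\beta\varepsilon+\lambda)-\langle\mathcal K\rangle_\Psi\le N_{\rm t}\ln2
$$

for every state $\Psi$. Insert $\Psi_\mp$, the empty state and the filled state in turn. We obtain

$$
|\beta|\le\frac{\ln2}{\rho\delta},\qquad-\frac{\ln2+2|\beta|J}{1-\rho}\le\lambda\le\frac{\ln2}{\rho}+|\beta|J .
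$$

Thus $\Gamma=4(|\beta|J+|\lambda|)$ is bounded in terms of $\rho$, $\delta$ and $J$.

Let $\varrho$ be the Gibbs state, and fix a bond. One of its four occupation patterns has probability $\pi\ge1/4$. A unitary $U$, built from $f_i+f_i^\dagger$ and $f_j+f_j^\dagger$, maps this pattern to the doubly occupied one. It commutes with all terms of $\mathcal K$ that avoid $i$ and $j$. The relative entropy therefore satisfies

$$
S(\varrho\,\|\,U^\dagger\varrho U)={\rm Tr}\,\varrho\,(U^\dagger\mathcal KU-\mathcal K)\le\Gamma .
$$

In the state $U^\dagger\varrho U$, the chosen pattern has probability $\langle n_in_j\rangle_\varrho$. Monotonicity of relative entropy under measurement gives

$$
\Gamma\ge-\pi\ln\langle n_in_j\rangle_\varrho-\ln2 .
$$

Hence $\langle n_in_j\rangle_\varrho\ge e^{-4\Gamma}/16$. $\square$

### Absence of dispersive particles

We prove Theorem 3. On the infinite lattice, let $P_\varepsilon$ be the projectors onto the finitely many flat band energies. Then $P=1-\sum_\varepsilon P_\varepsilon$ projects onto the continuous spectrum. Outside a closed null set of momenta, the bands and their projectors are locally analytic.

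Write $u_t=e^{-iht}$, and let $\delta_k$ be the orbital on site $k$. We use Wiener's theorem: if $\chi=P\chi$, the time average of $|\langle\xi|u_t\chi\rangle|^2$ tends to zero for every $\xi$. Below, $C$ denotes constants that depend only on the lattice and the bond set.

**Step 1: Spreading.** For $\varphi=P\delta_a$ we claim that

$$
\frac1T\int_0^T\|u_t\varphi\|_\infty\,dt\to0 . \tag{4}
$$

We have $\|u_t\varphi\|_\infty^4\le\|u_t\varphi\|_4^4$. In momentum space, the right side is a finite sum of integrals of a bounded function times $e^{it\Delta}$, where

$$
\Delta=E_1(\mathbf k)+E_2(\mathbf k+\mathbf p+\mathbf p')-E_3(\mathbf k+\mathbf p)-E_4(\mathbf k+\mathbf p')
$$

and the $E$'s are dispersive branches. Only the set $\Delta=0$ survives the time average.

If this set had positive measure, $\Delta$ would vanish on an open set. Applying $\partial_{\mathbf p}\partial_{\mathbf p'}$ shows that $E_2$ would be affine there. By analyticity of the characteristic polynomial, this affine function would be an eigenvalue of $h(\mathbf k)$ for all real $\mathbf k$. Since $h$ is bounded, it would be constant, and so a flat band. This contradiction proves (4).

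**Step 2: The limiting state.** Average each eigenstate over translations. Pass to a subsequence that converges on local operators to a state $\omega$. The symbol $P(\mathbf k)$ is bounded and continuous off a closed null set, so it can be approximated in mean by trigonometric polynomials. The dispersive density therefore converges to that of $\omega$. It suffices to show that the latter is zero.

By hypothesis, $\omega(n_in_j)=0$ on all bonds. In an eigenstate, $\langle[H_0,X]\rangle=-\langle[H_{\rm int},X]\rangle$. For local $X$, the Cauchy–Schwarz inequality bounds the right side by a constant times a finite sum of terms $\langle n_in_j\rangle^{1/2}$. Hence $\omega([H_0,X])=0$, and $\omega$ is invariant under the free evolution $\tau_t$. In the GNS representation, with cyclic vector $\Omega$, we get

$$
\tau_t(A_b)\,\Omega=0\qquad\text{for all }b,t. \tag{5}
$$

The center of the generated von Neumann algebra is an algebra of bounded random variables, on which $\omega$ is the expectation $\mathbb E$. A central element that annihilates $\Omega$ is zero. Each operator $X$ of the algebra has a central conditional expectation $\widehat X$, defined by $\omega(ZX)=\mathbb E[Z\widehat X]$ for all central $Z$.

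Set $\gamma_{kl}=\widehat{f_l^\dagger f_k}$. This is a random matrix with $0\le\gamma\le1$. Translations and $\tau_t$ preserve $\omega$ and the center. So the law of $\gamma$ is invariant under translations and under $\gamma\mapsto\gamma_t=u_t\gamma u_t^\dagger$. In particular,

$$
\mathbb E\,|\langle P_\varepsilon\delta_k|\gamma|P\delta_l\rangle|^2=\mathbb E\,|\langle\gamma P_\varepsilon\delta_k|u_{-t}P\delta_l\rangle|^2 ,
$$

and the right side has time average zero by Wiener's theorem. Therefore

$$
\gamma=\gamma^{\rm f}+\gamma^{\rm c},\qquad\gamma^{\rm c}=P\gamma P,\qquad\gamma^{\rm f}=(1-P)\gamma(1-P).
$$

We must show that $\gamma^{\rm c}$ has zero mean density.

**Step 3: A linear constraint.** Write $f(\chi)=\sum_k\bar\chi_kf_k$, so that $\tau_t(f(u_t\chi))=f(\chi)$. For $b=(i,j)$, define

$$
a_b(\chi)=\chi_if_j-\chi_jf_i,\qquad B(\varphi)=\sum_ba_b(\varphi)^\dagger A_b .
$$

Odd operators on disjoint bonds anticommute. Hence $\|B(\varphi)\|^2\le\|\{B(\varphi),B(\varphi)^\dagger\}\|\le C\|\varphi\|^2$. Direct calculation gives

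$$
\{B(\varphi),f(\chi)^\dagger\}=\sum_ba_b(\varphi)^\dagger a_b(\chi),\qquad
\{B(\varphi),f(\chi)\}=\sum_b(\bar\varphi_i\bar\chi_j-\bar\varphi_j\bar\chi_i)A_b. \tag{6}
$$

Both expressions are quadratic, with finite-range coefficients bounded by $C\|\varphi\|_\infty\|\chi\|$. Their commutators with $f(\xi)$ or $f(\xi)^\dagger$ thus have norm at most $C\|\varphi\|_\infty\|\chi\|\|\xi\|$.

Take $\varphi=P\delta_a$. Let $B$ be the weak limit, along a fixed ultrafilter $T\to\infty$, of

$$
\frac1T\int_0^T\tau_t\big(B(u_t\varphi)\big)\,dt .
$$

By (5), $B\Omega=0$. By (4) and the commutator bound, $Q_k=\{B,f_k^\dagger\}$ and $\{B,f_k\}$ are central. The second annihilates $\Omega$ by (5) and (6), so it vanishes.

Let $\gamma_b$ be the $2\times2$ block of $\gamma$ on the bond $b$. The conditional expectation of $a_b(\varphi)^\dagger a_b(\chi)$ is $\langle\varphi|{\rm adj}\,\gamma_b|\chi\rangle$, where ${\rm adj}$ denotes the adjugate matrix. Put

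$$
W[\gamma]=\sum_b{\rm adj}\,\gamma_b,\qquad M_T=\frac1T\int_0^Tu_t^\dagger W[\gamma_t]u_t\,dt .
$$

Being central, $Q_k$ is the weak limit of the random variables $\langle\varphi|M_T|\delta_k\rangle$. Since $\|M_T\|\le C$, the whole vector $(Q_k)$ is the weak limit in $L^2(\ell^2)$, and $\sum_k|Q_k|^2\le C$ almost surely. The series $B'=\sum_kQ_kf_k$ then converges strongly, because any finite part $B''$ of it satisfies $\{B'',B''^\dagger\}=\sum|Q_k|^2$, summed over that part.

The difference $X=B-B'$ anticommutes with every $f_k$ and $f_k^\dagger$. It therefore anticommutes with every weak limit of odd polynomials. Its adjoint $X^\dagger$ is such a limit, so $XX^\dagger+X^\dagger X=0$ and $X=0$. Consequently,

$$
0=\omega\big(f(\varphi)^\dagger B\big)=\sum_k\mathbb E\big[Q_k(\gamma\varphi)_k\big]=\lim_T\frac1T\int_0^T\langle u_t\varphi|\,\mathbb E\big[W[\gamma]\gamma\big]\,|u_t\varphi\rangle\,dt .
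$$

The last equality uses $u_t\gamma=\gamma_tu_t$ and the invariance of the law of $\gamma$.

Now sum over the sites $a$ of one unit cell. The trace per cell of periodic operators is cyclic, so the time dependence drops out. Using $\gamma P=\gamma^{\rm c}$, we find

$$
0=\sum_{b\ \text{per cell}}\mathbb E\,{\rm Tr}\big[({\rm adj}\,\gamma_b)\,\gamma_b^{\rm c}\big]\ \ge\ 2\sum_{b\ \text{per cell}}\mathbb E\det\gamma_b^{\rm c}.
$$

The inequality holds because, on $2\times2$ matrices, ${\rm adj}$ is linear and preserves positivity.

Thus, almost surely, $\gamma^{\rm c}$ has rank at most one on every bond. By invariance of the law, the same holds for $\gamma_t^{\rm c}$ at all rational $t$. By continuity it holds at all $t$.

**Step 4: Counting clusters.** Fix such a realization and put

$$
v_k(t)=(\gamma^{\rm c})^{1/2}u_t^\dagger\delta_k,\qquad\text{so that}\qquad(\gamma^{\rm c}_t)_{kl}=\langle v_k(t)|v_l(t)\rangle .
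$$

These vectors are analytic in $t$, and $v_i(t)$ and $v_j(t)$ are linearly dependent on every bond. Call a site active if $v_k$ is not identically zero. A cluster is a connected component of the active sites, with connections given by the bonds.

For any $\xi$, the state $\chi=(\gamma^{\rm c})^{1/2}\xi$ is dispersive. Its amplitude $(u_t\chi)_k=\langle v_k(t)|\xi\rangle$ vanishes on inactive sites. Every hop is a bond, so every hop out of a cluster ends on an inactive site. The weight of $u_t\chi$ in a finite cluster is therefore conserved. By Wiener's theorem this weight is zero. As $\xi$ is arbitrary, this contradicts activity.

So all clusters are infinite. A cluster that meets a box of side $\ell$ must then meet its boundary layer, and there are at most $C\ell^{d-1}$ such clusters.

For all but countably many $t$, every active $v_k(t)$ is nonzero. These vectors are then parallel throughout each cluster. The restriction of $\gamma_t^{\rm c}$ to a cluster thus has rank one, and its trace is at most one. Hence

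$$
\sum_{k\in{\rm box}}(\gamma_t^{\rm c})_{kk}\le C\ell^{d-1}.
$$

By continuity this also holds at $t=0$. Take the expectation and divide by $\ell^d$. The dispersive density of $\omega$ is zero. $\square$

### Entanglement in a flat Chern band

**Absence of CLSs.** This fact is known [21], and we recall the argument for an analytic rank-one projector $P_0(\mathbf k)$. A CLS gives a nonzero vector $s(\mathbf k)$ of Laurent polynomials with $P_0s=s$. Divide out the common factor of its entries. In two variables, the entries then have only finitely many common complex zeros.

Near any real $\mathbf k$, we can write $s=\zeta u$, where $u$ is a nonvanishing holomorphic Bloch vector and $\zeta$ is a holomorphic function. A holomorphic function of two variables has no isolated zeros, so $\zeta(\mathbf k)\neq0$. Thus $s$ is a nowhere vanishing section, and the Chern number is zero.

Now fix a finite region $R$. Suppose that normalized band states supported in $R$ existed on arbitrarily large tori. A convergent subsequence would give a CLS. So a band with nonzero Chern number has no state supported in $R$ once $L$ is large.

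**Schmidt rank.** If no state of $F$ is supported in $R$, each amplitude inside $R$ is a linear function of the amplitudes outside. On $\mathcal F$ we therefore have

$$
f_i=\sum_{j\notin R}c_{ij}f_j\qquad(i\in R).
$$

Let $\psi\in\mathcal F$ have definite particle number. Let $\mathcal W$ be the span of its contractions with states of the complement of $R$. The dimension of $\mathcal W$ is the Schmidt rank. This space is graded by the particle number in $R$, so it is closed under the parity sign that $f_j$ produces when $j\notin R$. The relation above then shows that $\mathcal W$ is invariant under every $f_i$ with $i\in R$.

If $\psi$ has a component with $k$ particles in $R$, then $\mathcal W$ contains a nonzero $k$-particle vector. The construction in Eq. (3), applied to all subsets, gives $2^k$ independent vectors in $\mathcal W$.

Finally, let $\psi$ have density $\rho$, and let $R$ be a union of unit cells. Some translate of $R$ has mean particle number at least $\rho|R|$. The Schmidt rank across that translate is at least $2^{\rho|R|}$. $\square$

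---

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018).

[3] N. Shiraishi and T. Mori, Phys. Rev. Lett. **119**, 030601 (2017).

[4] Y. Kuno, T. Mizoguchi, and Y. Hatsugai, Phys. Rev. B **102**, 241115(R) (2020).

[5] Y. Kuno, T. Mizoguchi, and Y. Hatsugai, Phys. Rev. B **104**, 085130 (2021).

[6] O. Hart, G. De Tomasi, and C. Castelnovo, Phys. Rev. Research **2**, 043267 (2020).

[7] P. A. McClarty, M. Haque, A. Sen, and J. Richter, arXiv:2007.01311.

[8] C. Danieli and S. Flach, arXiv:2603.04248.

[9] J. Motruk and A. Mielke, arXiv:1112.0131; A. Honecker, J. Richter, J. Schnack, and A. Wietek, Condens. Matter Phys. **23**, 43712 (2020).

[10] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010); J. Wang *et al.*, arXiv:2105.07491; J. Herzog-Arbeitman, R.-H. Liu, J. Hu, and C. Fang, arXiv:2611.25010.

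[11] R. Kaas and J. M. Buhrman, Stat. Neerl. **34**, 13 (1980).

[12] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[13] P. Erdős and H. Sachs, Wiss. Z. Univ. Halle Math.-Nat. **12**, 251 (1963).

[14] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); J. D. Baron and J. Kahn, *A natural extension of the BK inequality* (2019).

[15] A. Ambainis, J. Kempe, and O. Sattath, J. ACM **59**, 24 (2012); O. Sattath, S. C. Morampudi, C. R. Laumann, and R. Moessner, Proc. Natl. Acad. Sci. USA **113**, 6433 (2016).

[16] R. Fröberg, Math. Scand. **56**, 117 (1985); M. Bardet, J.-C. Faugère, B. Salvy, and B.-Y. Yang, Proc. MEGA (2005).

[17] K. He, Q. Li, X. Sun, and J. Zhang, arXiv:1804.07055.

[18] O. E. Lanford and D. W. Robinson, Commun. Math. Phys. **24**, 193 (1972).

[19] K. K. W. Ma, A. Volya, and K. Yang, arXiv:2207.13688.

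[20] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer).

[21] L. Chen, T. Mazaheri, A. Seidel, and X. Tang, J. Phys. A **47**, 152001 (2014); N. Read, Phys. Rev. B **95**, 115309 (2017).
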